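\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1}\hspace{1ex}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}
\title[Heat Kernels on Abelian Covers]{A Short Proof of the Long Time Heat Kernel Asymptotics on Abelian Covers of Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hat M$ be an abelian cover of a compact Riemannian manifold with smooth boundary. Geng and Iyer showed that, under mixed Dirichlet and Neumann conditions, the heat kernel of $\hat M$ approaches an explicit Gaussian profile, uniformly in both space variables. We give a short proof that uses neither the eigenvalues of twisted Laplacians nor spectral perturbation theory. It rests on the cancellation between two terms of a Fourier series, and on one approximate solution of the heat equation. As an application, we recover the central limit theorem for the winding of reflected Brownian motion.
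\end{abstract}
\maketitle

\section{Introduction.}

Let $M$ be a compact Riemannian manifold with boundary. Geng and Iyer~\cite{GI21} answered the following two questions.
\begin{enumerate}
\item How does heat spread over long times on an abelian cover of $M$, if part of the boundary is absorbing and the rest is insulated?
\item How does the number of turns made by a reflected Brownian motion in $M$ fluctuate?
\end{enumerate}
Their answers are Theorems~\ref{t:hker} and~\ref{t:winding} below. Our contribution is a simpler proof of the first, which also yields the second. We begin with the existing approach and the parts of it that can be dispensed with.

\subsection{The Spectral Approach to Heat Kernels on Abelian Covers.}

For closed manifolds the long time asymptotics are due to Lott~\cite{Lot92,Lot99} and Kotani--Sunada~\cite{KS00}. Mu\~noz-Thon~\cite{MT26} recently refined them and extended them to principal bundles. These papers and~\cite{GI21} share one strategy. The heat kernel is written as an average of twisted heat kernels over the characters $\chi$ of the deck group, and one studies the lowest eigenvalue of the twisted Laplacian as a function of $\chi$. One has to show that
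\begin{enumerate}
\item[(i)] this eigenvalue is minimal only at the trivial character;
\item[(ii)] it is smooth there, with a computable Hessian;
\item[(iii)] the Hessian is positive definite;
\item[(iv)] the corresponding eigenfunction varies continuously in the uniform norm, and the other eigenfunctions make a uniformly negligible contribution.
\end{enumerate}
With Dirichlet conditions the main difficulty lies in (i) and (iii). Geng and Iyer prove these by two separate integral identities, each involving a regularized division by the principal eigenfunction. They obtain (ii) and (iv) from perturbation theory, eigenfunction bounds and Weyl's law, and treat torsion through an intermediate cover. For periodic Schr\"odinger operators, the ground state factorization~\cite{KS87,KOS89} is the classical shortcut to (i) and (iii), but it leaves (ii) and (iv) in place.

\subsection{A Proof Without Twisted Eigenvalues.}

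We keep the Fourier inversion and need none of (i)--(iv). The twisted kernel is a Fourier series in $\chi$ with positive coefficients. Cancellation between two of its terms, together with the spectral gap of $M$ itself, gives a Gaussian bound valid for all characters (Lemma~\ref{l:decay}). Testing against one approximate solution gives the limit at the diffusive scale (Lemma~\ref{l:limit}). Dominated convergence then proves the theorem. The covariance is positive definite because the limit inherits the bound, and the same bound disposes of torsion. All boundary conditions are treated at once, and we never divide by the principal eigenfunction.

Both lemmas have classical antecedents. Bounding a Fourier operator by means of a lower bound on the transition kernel goes back to Nagaev~\cite{Nag61}; see also~\cite{MPP20,DS23}. The last two works assume a uniform lower bound, whereas our kernel vanishes on the Dirichlet boundary. We use a lower bound on one small set only, and the spectral gap makes up the difference. The resulting estimate is a counterpart of Sunada's lower bound for twisted Laplacians~\cite{Sun89}. The approximate solution is the two-corrector expansion of periodic homogenization~\cite{BLP78}.

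\subsection{Brownian Winding Numbers.}

The study of Brownian windings began with Spitzer~\cite{Spi58}, and Toby and Werner~\cite{TW95} considered reflected motions. Geng and Iyer deduce their central limit theorem from the heat kernel asymptotics, and also sketch a martingale proof. Here it is read off from Lemma~\ref{l:limit}.

\paragraph{Plan of this paper.}
Sections~\ref{s:main} and~\ref{s:winding} contain the statements of the heat kernel theorem and the winding theorem. The first is proved in Section~\ref{s:proof}, and the second in Section~\ref{s:pfwinding}.

\section{The Heat Kernel on Abelian Covers for Large Time.}\label{s:main}

Let $M$ be a compact connected Riemannian manifold with smooth boundary and outward unit normal $\nu$. Let $\hat M$ be a connected Riemannian cover with $M=\hat M/G$, where the deck group $G$ is finitely generated and abelian, of rank $k\ge1$ and with torsion subgroup $G_T$. Functions and forms on $M$ are identified with their lifts to $\hat M$.

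We impose Dirichlet conditions on a closed set $\partial_DM\subseteq\partial M$ and Neumann conditions on the rest of $\partial M$, and lift these conditions to $\hat M$. Precisely, on either manifold $-\Delta$ is the self-adjoint operator associated with $\int\abs{\nabla u}^2$ on the $H^1$ closure of the smooth functions whose support is compact and avoids the Dirichlet boundary. Let $H$ and $\hat H$ be the heat kernels of $M$ and $\hat M$. Let $\lambda_0$ be the lowest eigenvalue of $-\Delta$ on $M$, and $\phi_0$ its $L^2$ normalized eigenfunction, positive in the interior. Boundary values of these functions are understood as limits from the interior, so it suffices to prove uniform estimates at interior points.

\begin{theorem}[Geng--Iyer]\label{t:hker}
The quadratic form $\I$ in~\eqref{e:I} is positive definite. With $C_\I$ and $d_\I$ as in~\eqref{e:Cd},
\begin{equation}\label{e:hker}
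\lim_{t\to\infty}\ \sup_{x,y\in\hat M}\abs[\Big]{t^{k/2}e^{\lambda_0t}\hat H(t,x,y)-\frac{C_\I(x,y)}{\abs{G_T}}\exp\Bigl(-\frac{2\pi^2d_\I(x,y)^2}{t}\Bigr)}=0 .
\end{equation}
In particular, $t^{k/2}e^{\lambda_0t}\hat H(t,x,y)\to C_\I(x,y)/\abs{G_T}$ for fixed $x$ and $y$.
\end{theorem}

We now define these quantities, which are those of~\cite{GI21}. Let $\mathcal H^1_G$ consist of the real $1$-forms $\omega$ on $M$ that satisfy $d\omega=0$, $d^*\omega=0$ and $\omega\cdot\nu=0$, and that become exact on $\hat M$. For $x,y\in\hat M$ put $\xi_{x,y}(\omega)=\int_x^y\omega$. By the Hodge theorem~\cite{Sch95}, sending $\omega$ to the map $g\mapsto\xi_{x,gx}(\omega)$, which does not depend on $x$, identifies $\mathcal H^1_G$ with $\hom(G,\R)$. The forms with integer periods on $M$ correspond to $\hom(G,\Z)$. Fix a basis $\omega_1,\dots,\omega_k$ of this lattice.

Let $L=-\Delta-\lambda_0$ on $L^2(M)$, and let $\mathcal D(L)$ be its domain. For $\omega\in\mathcal H^1_G$ the divergence theorem gives
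\begin{equation}\label{e:solv}
\int_M\phi_0\,\omega\cdot\nabla\phi_0=\frac12\int_M\omega\cdot\nabla(\phi_0^2)=0 .
\end{equation}
By the Fredholm alternative there is a real $\psi_\omega\in\mathcal D(L)$, unique up to a multiple of $\phi_0$, such that $L\psi_\omega=4\pi\,\omega\cdot\nabla\phi_0$. Set
\begin{equation}\label{e:I}
\I(\omega)=8\pi^2\int_M\abs{\omega}^2\phi_0^2+8\pi\int_M\phi_0\,\omega\cdot\nabla\psi_\omega .
\end{equation}
By~\eqref{e:solv} the choice of $\psi_\omega$ is immaterial. The choice orthogonal to $\phi_0$ is linear in $\omega$, so $\I$ is a quadratic form. Let $A$ be its symmetric matrix in the basis $(\omega_j)$, and define
\begin{equation}\label{e:Cd}
C_\I(x,y)=\frac{(2\pi)^{k/2}}{(\det A)^{1/2}}\,\phi_0(x)\phi_0(y),
\qquad
d_\I(x,y)=\sup_{\I(\omega)=1}\xi_{x,y}(\omega).
\end{equation}

\begin{remark}[The Neumann case]\label{r:neumann}
If $\partial_DM=\emptyset$, then $\lambda_0=0$ and $\phi_0^2=1/\vol M$, and we may take $\psi_\omega=0$. Hence $A=8\pi^2\Sigma$, where
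\begin{equation}\label{e:Sigma}
\Sigma_{ij}=\frac1{\vol M}\int_M\omega_i\cdot\omega_j .
\end{equation}
\end{remark}

\begin{remark}[Junctions]
The Dirichlet and Neumann parts of the boundary are allowed to meet. Eigenfunctions need not be smooth at such a junction, but we only use their first derivatives in $L^2$.
\end{remark}

\section{The Winding of Reflected Brownian Motion.}\label{s:winding}

Let $\partial_DM=\emptyset$, and let $\hat M$ be the cover whose deck group $G$ is $H_1(M;\Z)$ modulo torsion. Take a basis $g_1,\dots,g_k$ of $G$, and let $(\omega_j)$ be the dual basis. Fix a relatively compact Borel fundamental domain $F\subseteq\hat M$. Given a normally reflected Brownian motion $W$ in $M$, let $\hat W$ be its lift starting in $F$. The winding number $\rho(t)\in\Z^k$ is the coordinate vector of the element $g\in G$ for which $\hat W(t)\in gF$.

\begin{theorem}[Geng--Iyer]\label{t:winding}
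As $t\to\infty$, the law of $\rho(t)/\sqrt t$ converges weakly to the centred Gaussian law with the positive definite covariance matrix~\eqref{e:Sigma}. In particular, $\rho(t)/t\to0$ in probability.
\end{theorem}

\section{Proof of Theorem~\ref{t:hker}.}\label{s:proof}

Fix a relatively compact Borel fundamental domain $F\subseteq\hat M$. We write $\ip{\cdot,\cdot}$ for the inner product of $L^2(F)\cong L^2(M)$, and $\norm{\cdot}$ for its norm and for the operator norm. The letters $c,C$ denote positive constants that do not depend on time, on the space variables or on the character.

We use three standard facts, each concerning either the compact manifold $M$ or a fixed time. (See~\cite{Ouh05} for the positivity and domination of semigroups defined by forms.)
\begin{enumerate}
\item[(F1)] The operator $L$ has compact resolvent. Its kernel is spanned by the bounded function $\phi_0$, its next eigenvalue is some $\gamma>0$, and
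\[
\eta(s):=\sup_{p,q\in M}\abs{e^{\lambda_0s}H(s,p,q)-\phi_0(p)\phi_0(q)}\to0\quad\text{as }s\to\infty .
\]
\item[(F2)] In the interior, $\hat H$ is smooth, positive, symmetric and $G$-invariant, and satisfies the semigroup identity. It is at most the Neumann heat kernel $\hat N$ of $\hat M$, and $\int_{\hat M}\hat N(t,x,y)\,dy\le1$.
\item[(F3)] For each $t>0$ we have $\sum_{g\in G}\sup_{x,y\in F}\hat H(t,x,gy)<\infty$.
\end{enumerate}
Fact (F3) is a weak form of the usual Gaussian upper bound, and can be checked as follows. By the local Harnack inequality~\cite{Mos64,SC92}, which holds up to a Neumann boundary by even reflection, positive solutions of the Neumann heat equation on $\hat M$ satisfy $\sup_Fu(t)\le C_{t,t'}\inf_Fu(t')$ for $0<t<t'$. Using this in each variable bounds the $g$-th term in (F3) by $C_t\inf_{x,y\in F}\hat N(3t,x,gy)$. These infima sum to at most $1/\vol M$ by (F2).

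\paragraph{Plan of this section.}
Section~\ref{s:fourier} sets up the Fourier series. In Section~\ref{s:conclusion} we state the two key lemmas and deduce the theorem. The lemmas are proved in Sections~\ref{s:decay} and~\ref{s:limit}.

\subsection{The Fourier Series of the Heat Kernel.}\label{s:fourier}

Let $K=e^{\lambda_0t}\hat H$, the kernel of $e^{-t\hat L}$, where $\hat L=-\Delta-\lambda_0$ on $L^2(\hat M)$. Let $\mathcal G=\hom(G,S^1)$, with normalized Haar measure $d\chi$ and trivial character $\one$. As in~\cite{Lot92,KS00}, for $\chi\in\mathcal G$ we set
\begin{equation}\label{e:fourier}
K_\chi(t,x,y)=\sum_{g\in G}\chi(g)K(t,x,gy),
\quad\text{so that}\quad
K=\int_{\mathcal G}K_\chi\,d\chi .
\end{equation}
The series converges absolutely by (F3), and the second identity is the orthogonality of characters. The kernel $K_\chi$ is Hermitian, it is bounded for each $t$, and
\begin{equation}\label{e:equiv}
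\abs{K_\chi}\le K_\one,\qquad K_\chi(t,gx,hy)=\chi(g)\overline{\chi(h)}\,K_\chi(t,x,y).
\end{equation}
Let $T^\chi_t$ be the self-adjoint operator on $L^2(F)$ with kernel $K_\chi(t,\cdot,\cdot)$. If $u$ is extended to $\hat M$ by $u(gy)=\chi(g)u(y)$, then $T^\chi_tu(x)=\int_{\hat M}K(t,x,y)u(y)\,dy$. Thus the kernels $K_\chi$ inherit the semigroup identity, and for $t>2s>0$ and $x,y\in F$,
\begin{equation}\label{e:factor}
K_\chi(t,x,y)=\ip[\big]{T^\chi_{t-2s}K_\chi(s,\cdot,y),\,K_\chi(s,\cdot,x)} .
\end{equation}

Fix $x_0\in\hat M$ and put $\Phi(x)=(\xi_{x_0,x}(\omega_j))_{j\le k}\in\R^k$. Then $\Phi(gx)=\Phi(x)+n(g)$, where $n\colon G\to\Z^k$ is a surjective homomorphism with kernel $G_T$. For $\theta\in\R^k$ define
\[
\omega_\theta=\sum_j\theta_j\omega_j,\qquad
\chi_\theta(g)=e^{2\pi i\theta\cdot n(g)},\qquad
\sigma_\theta=e^{2\pi i\theta\cdot\Phi}.
\]
Then $\sigma_\theta\circ g=\chi_\theta(g)\sigma_\theta$ and $\partial_\nu\sigma_\theta=0$. Since $d^*\omega_\theta=0$, we have
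\[
(-\Delta-\lambda_0)(\sigma_\theta u)=\sigma_\theta L_\theta u,
\quad\text{where}\quad
L_\theta u=Lu-4\pi i\,\omega_\theta\cdot\nabla u+4\pi^2\abs{\omega_\theta}^2u .
\]

\begin{lemma}[Duhamel's formula]\label{l:duhamel}
Let $\theta\in\R^k$, $\mu\in\R$ and $u\in\mathcal D(L)$. With $\chi=\chi_\theta$ and $r=L_\theta u-\mu u$,
\begin{equation}\label{e:duhamel}
e^{\mu t}\,T^\chi_t(\sigma_\theta u)=\sigma_\theta u-\int_0^te^{\mu s}\,T^\chi_s(\sigma_\theta r)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\zeta\in C_c^\infty(\hat M)$ with $\partial_\nu\zeta=0$ and $\sum_g\zeta\circ g=1$. (Take a nonnegative cutoff that is positive on $\bar F$ and independent of the normal coordinate near $\partial\hat M$, and divide it by the sum of its translates.) Since $\partial_\nu(\zeta\sigma_\theta)=0$, the product rule and Green's formula show that $w=\zeta\sigma_\theta u$ lies in the domain of $\hat L$. Hence
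\[
e^{\mu t}e^{-t\hat L}w=w-\int_0^te^{\mu s}e^{-s\hat L}(\hat L-\mu)w\,ds .
\]
Both $w$ and $\hat Lw$ have compact support, so by (F2) this is an identity in $L^1(\hat M)$. Apply the contraction $\Pi\colon L^1(\hat M)\to L^1(F)$ given by $\Pi f=\sum_g\overline{\chi(g)}\,f\circ g$. By Fubini's theorem $\Pi e^{-s\hat L}=T^\chi_s\Pi$. Moreover $\Pi w=\sigma_\theta u$ and, the sum being locally finite, $\Pi(\hat L-\mu)w=\sigma_\theta r$. This gives~\eqref{e:duhamel}.
\end{proof}

Taking $\theta=0$ and letting $u$ run through the eigenfunctions of $L$ shows that $T^\one_t=e^{-tL}$. Together with $\abs{K_\chi}\le K_\one$, this gives
\begin{equation}\label{e:contr}
K_\one=e^{\lambda_0t}H,\qquad\text{and}\qquad\norm{T^\chi_t}\le1\quad\text{for all }\chi\in\mathcal G .
\end{equation}

\subsection{Proof of the Asymptotics (Theorem~\ref{t:hker}).}\label{s:conclusion}

We need one bound and one limit for the integrand in~\eqref{e:fourier}.

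\begin{lemma}[Gaussian bound]\label{l:decay}
For each $g\in G$ there are $c,C>0$ such that
\[
\abs{K_\chi(t,x,y)}\le C\exp\bigl(-c\,\abs{1-\chi(g)}^2\,t\bigr)
\]
for all $\chi\in\mathcal G$, $t\ge3$ and $x,y\in\hat M$.
\end{lemma}

\begin{lemma}[Diffusive limit]\label{l:limit}
Define
\[
\Gamma_t(\theta,x,y)=\phi_0(x)\phi_0(y)\exp\Bigl(-\frac{\theta\cdot A\theta}2-\frac{2\pi i\,\theta\cdot(\Phi(y)-\Phi(x))}{\sqrt t}\Bigr).
\]
For each $\theta\in\R^k$ we have $K_{\chi_{\theta/\sqrt t}}(t,x,y)-\Gamma_t(\theta,x,y)\to0$ as $t\to\infty$, uniformly in $x,y\in\hat M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:hker}]
The characters that are trivial on $G_T$ form a subgroup of index $\abs{G_T}$. They are the $\chi_\theta$ with $\theta\in Q=[-\frac12,\frac12)^k$, and on them $d\chi=d\theta/\abs{G_T}$. Any other character has $\abs{1-\chi(g)}\ge c$ for some $g\in G_T$, because $\chi(g)$ is a root of unity of bounded order. Applying Lemma~\ref{l:decay} to the finitely many $g\in G_T$, and rescaling $\theta$ in~\eqref{e:fourier}, we obtain
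\begin{equation}\label{e:scaled}
t^{k/2}K(t,x,y)=\frac1{\abs{G_T}}\int_{\sqrt t\,Q}K_{\chi_{\theta/\sqrt t}}(t,x,y)\,d\theta+O(t^{k/2}e^{-ct}),
\end{equation}
uniformly in $x,y$.

Next choose $g_1,\dots,g_k\in G$ so that the $n(g_j)$ are the standard basis of $\Z^k$. For $\theta\in Q$ we have $\abs{1-\chi_\theta(g_j)}=2\abs{\sin\pi\theta_j}\ge4\abs{\theta_j}$. Using Lemma~\ref{l:decay} with the $j$ that maximizes $\abs{\theta_j}$ gives
\begin{equation}\label{e:dom}
\abs{K_{\chi_{\theta/\sqrt t}}(t,x,y)}\le Ce^{-c\abs\theta^2}\qquad\text{for }\theta\in\sqrt t\,Q,\ t\ge3 .
\end{equation}
Fix an interior point $x=y$ and let $t\to\infty$. Lemma~\ref{l:limit} shows that $e^{-\theta\cdot A\theta/2}\le Ce^{-c\abs\theta^2}$ for all $\theta\in\R^k$. Hence $A$, and so $\I$, is positive definite.

It follows that the function
\[
\theta\mapsto\sup_{x,y\in\hat M}\abs[\big]{1_{\sqrt t\,Q}(\theta)\,K_{\chi_{\theta/\sqrt t}}(t,x,y)-\Gamma_t(\theta,x,y)}
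\]
is bounded by $Ce^{-c\abs\theta^2}$. It tends to $0$ pointwise by Lemma~\ref{l:limit}, and hence in $L^1(\R^k)$. Up to a uniform $o(1)$, the integral in~\eqref{e:scaled} therefore equals
\[
\int_{\R^k}\Gamma_t(\theta,x,y)\,d\theta=C_\I(x,y)\exp\Bigl(-\frac{2\pi^2\,z\cdot A^{-1}z}{t}\Bigr),\qquad z=\Phi(y)-\Phi(x).
\]
Finally, $\xi_{x,y}(\omega_\theta)=\theta\cdot z$ and $\I(\omega_\theta)=\theta\cdot A\theta$, so $z\cdot A^{-1}z=d_\I(x,y)^2$. This proves~\eqref{e:hker}.
\end{proof}

\subsection{Cancellation Between Two Terms (Proof of Lemma~\ref{l:decay}).}\label{s:decay}

\begin{proof}[Proof of Lemma~\ref{l:decay}]
Put $\delta=\abs{1-\chi(g)}\le2$. By~\eqref{e:equiv} we may assume $x,y\in F$. It suffices to show that
\begin{equation}\label{e:gap}
\norm{T^\chi_1}\le1-c\delta^2 .
\end{equation}
Indeed, \eqref{e:contr} then gives $\norm{T^\chi_{t-2}}\le e^{-c\delta^2(t-3)}$, and the lemma follows from~\eqref{e:factor} with $s=1$.

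By~\eqref{e:contr} we may assume that $g$ is not the identity. Fix a compact set $B\subseteq F$ of positive volume in the interior of $\hat M$. By (F2) there is $m>0$ such that $K(1,x,y)\ge m$ and $K(1,x,gy)\ge m$ for $x,y\in B$. For such $x,y$, split off $m+m\chi(g)$ from the series~\eqref{e:fourier} and bound what remains by the triangle inequality. Since $\abs{1+\chi(g)}=(4-\delta^2)^{1/2}\le2-\delta^2/4$, we get
\[
\abs{K_\chi(1,x,y)}\le K_\one(1,x,y)-\frac{m\delta^2}4\,1_B(x)1_B(y)\qquad\text{for all }x,y\in F .
\]
Now let $\norm f=1$. Write $\abs f=a\phi_0+v$ with $v\perp\phi_0$, and put $b=\int_B\abs f$. As $T^\one_1=e^{-L}$, the last inequality gives
\begin{equation}\label{e:form}
\abs{\ip{T^\chi_1f,f}}\le\ip[\big]{e^{-L}\abs f,\abs f}-\frac{m\delta^2}4b^2
\le1-(1-e^{-\gamma})\norm v^2-\frac{m\delta^2}4b^2 .
\end{equation}
The quantities $\norm v$ and $b$ cannot both be small. Indeed, $a\int_B\phi_0=b-\int_Bv$ and $\int_B\phi_0>0$, so $1=a^2+\norm v^2\le C(b^2+\norm v^2)$. Since $\delta\le2$, the right side of~\eqref{e:form} is at most $1-c\delta^2$. As $T^\chi_1$ is self-adjoint, this proves~\eqref{e:gap}.
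\end{proof}

\subsection{An Approximate Solution (Proof of Lemma~\ref{l:limit}).}\label{s:limit}

\begin{proof}[Proof of Lemma~\ref{l:limit}]
Fix $\theta$, on which constants may now depend. Write $\omega=\omega_\theta$, $\epsilon=t^{-1/2}$ and $\chi=\chi_{\epsilon\theta}$. The kernel $\Gamma_t$ obeys the same transformation rule~\eqref{e:equiv} as $K_\chi$, and $\Phi$ is bounded on $F$. So it is enough to prove that
\begin{equation}\label{e:goal}
K_\chi(t,x,y)\to\phi_0(x)\phi_0(y)\,e^{-\I(\omega)/2}\qquad\text{uniformly on }F\times F .
\end{equation}

The definition~\eqref{e:I} says exactly that the right side of the equation
\[
Lf=\tfrac12\I(\omega)\phi_0-4\pi\,\omega\cdot\nabla\psi_\omega-4\pi^2\abs\omega^2\phi_0
\]
is orthogonal to $\phi_0$. Hence there is a solution $f\in\mathcal D(L)$. Put
\[
u=\phi_0+i\epsilon\psi_\omega+\epsilon^2f,\qquad\mu=\tfrac12\epsilon^2\I(\omega).
\]
In $r=L_{\epsilon\theta}u-\mu u$, the terms of order $1$, $\epsilon$ and $\epsilon^2$ vanish by the equations for $\phi_0$, $\psi_\omega$ and $f$ respectively. This leaves
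\[
r=\epsilon^3\Bigl(-4\pi i\,\omega\cdot\nabla f+\bigl(4\pi^2\abs\omega^2-\tfrac12\I(\omega)\bigr)(i\psi_\omega+\epsilon f)\Bigr),
\]
so $\norm r\le C\epsilon^3$ for $t\ge1$. Lemma~\ref{l:duhamel} and~\eqref{e:contr} now give, for $0<\tau\le t$,
\[
\norm[\big]{T^\chi_\tau(\sigma_{\epsilon\theta}u)-e^{-\mu\tau}\sigma_{\epsilon\theta}u}\le t\,e^{\abs\mu t}\norm r\le C\epsilon .
\]
Since $\sigma_{\epsilon\theta}u\to\phi_0$ in $L^2(F)$ and $T^\chi_\tau$ is a contraction, for every fixed $s>0$ we have
\begin{equation}\label{e:clt}
\ip{T^\chi_{t-2s}\phi_0,\phi_0}\to e^{-\I(\omega)/2}\qquad\text{as }t\to\infty .
\end{equation}

Keep $s$ fixed. As $t\to\infty$ we have $\chi(g)\to1$ for each $g$. By (F3) and~\eqref{e:contr}, $K_\chi(s,\cdot,\cdot)$ thus converges uniformly on $F\times F$ to $e^{\lambda_0s}H(s,\cdot,\cdot)$, which is within $\eta(s)$ of $\phi_0\otimes\phi_0$. In~\eqref{e:factor}, replace $K_\chi(s,\cdot,y)$ by $\phi_0(y)\phi_0$ and $K_\chi(s,\cdot,x)$ by $\phi_0(x)\phi_0$. Using $\norm{T^\chi_{t-2s}}\le1$ and~\eqref{e:clt}, we obtain
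\[
\limsup_{t\to\infty}\ \sup_{x,y\in F}\abs[\big]{K_\chi(t,x,y)-\phi_0(x)\phi_0(y)e^{-\I(\omega)/2}}\le C\bigl(\eta(s)+\eta(s)^2\bigr),
\]
with $C$ independent of $s$. Letting $s\to\infty$ and using (F1) proves~\eqref{e:goal}.
\end{proof}

\section{Proof of the Central Limit Theorem (Theorem~\ref{t:winding}).}\label{s:pfwinding}

\begin{proof}[Proof of Theorem~\ref{t:winding}]
The process $\hat W$ has transition density $\hat H(t/2,\cdot,\cdot)$, and $\rho(t)=n(g)$ when $\hat W(t)\in gF$. Since $\lambda_0=0$, for $x\in F$ and $\theta\in\R^k$ we have
\[
\mathbf E^x\exp\Bigl(\frac{2\pi i\,\theta\cdot\rho(t)}{\sqrt t}\Bigr)=\int_FK_{\chi_{\theta/\sqrt t}}(t/2,x,y)\,dy .
\]
Apply Lemma~\ref{l:limit} with $t/2$ and $\theta/\sqrt2$ in place of $t$ and $\theta$. By Remark~\ref{r:neumann}, the right side converges uniformly in $x\in F$ to $e^{-\theta\cdot A\theta/4}=e^{-2\pi^2\theta\cdot\Sigma\theta}$. This is the characteristic function of $\mathcal N(0,\Sigma)$ at $2\pi\theta$, so L\'evy's continuity theorem completes the proof.
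\end{proof}

\end{document}
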